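\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

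\title{Exponential synchronization by fractional noise\\ without monotonicity of the drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study stochastic differential equations with a coercive, one-sided Lipschitz drift and non-degenerate additive fractional noise of any Hurst index $H\in(0,1)$. We prove that a negative top Lyapunov exponent alone forces the pullback attractor to be a single point, which attracts bounded sets almost surely and exponentially fast. Neither monotonicity of the drift nor large noise is required. The removal of monotonicity appears to be new also for Brownian motion. We verify that the exponent is negative in two large noise regimes, for gradient systems with small noise, and for cooperative systems, in particular in dimension one, at every noise intensity.
\end{abstract}

\tableofcontents

\section{Introduction}

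This paper determines when the trajectories of the stochastic differential equation (SDE)
\begin{equation}\label{sde}
\dd Y_t=F(Y_t)\,\dd t+\sigma\,\dd B^H_t,\qquad Y_0=x\in\R^d,
\end{equation}
driven by the same noise, approach each other exponentially fast. Here $B^H$ is a $d$-dimensional fractional Brownian motion (fbm) with Hurst index $H\in(0,1)$ and $\sigma$ is an invertible matrix.

Our starting point is the work of Blessing Neam\c{t}u and Ghani Varzaneh \cite{BG26}. They consider drifts of polynomial growth satisfying
\begin{align}
\langle F(x)-F(y),x-y\rangle&\le\min\{C_1-C_2|x-y|^2,\;C_3|x-y|^2\}, &&x,y\in\R^d,\label{diss}\\
\langle F(x)-F(y),x-y\rangle&\le -C_4|x-y|^2, &&|x|,|y|\ge R,\label{mono}
\end{align}
and assume that the stationary law $\pi$ gives little mass to the expanding region:
\begin{equation}\label{mass}
\pi\big(\overline B(0,R+C)\big)<\frac{C_4}{C_3+C_4},
\end{equation}
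for a constant $C$ determined by \eqref{diss}. They conclude that the fibers of the invariant measure are Dirac masses, a property they call weak synchronization \cite[Theorems 1.2 and 4.26]{BG26}. Condition \eqref{mass} is verified there when $\D F$ is bounded and $\sigma$ is large with bounded condition number. Attraction by the resulting random point is obtained for single initial conditions, in probability and after averaging over time. Among the questions left open in \cite[Remark 4.8 and Section 6]{BG26} are whether this point is an attractor, whether \eqref{mass} can be dropped, how fast synchronization takes place, and whether the Lyapunov exponent is always negative for $d=1$.

\paragraph{Main result}
We drop both \eqref{mono} and \eqref{mass}, weaken \eqref{diss} to a one-sided Lipschitz condition together with $\langle F(x),x\rangle\le C-c|x|^2$, and obtain a stronger conclusion. Theorems \ref{thm:main} and \ref{thm:sharp} can be summarized as follows.

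\begin{theorem}\label{thm:intro}
Let $H\in(0,1)$ and let Assumption \ref{ass} hold. Suppose that \eqref{sde} has an invariant measure with top Lyapunov exponent $\lambda<0$. Then the pullback attractor is a single random point. Almost surely, this point attracts every bounded set, both forward in time and in the pullback sense, at exponential rate at least $|\lambda|$.

If moreover $\D F$ satisfies the H\"older condition \eqref{holder}, then the rate $|\lambda|$ is optimal, and a negative exponent is also necessary for exponential synchronization.
\end{theorem}

Conditions \eqref{diss}--\eqref{mass} imply $\lambda<0$, so this contains the result of \cite{BG26}; see Remark \ref{rem:compare}. The next statement collects Propositions \ref{prop:large1}--\ref{prop:small}.

\begin{theorem}\label{thm:intro2}
Let $H\in(0,1)$ and let Assumption \ref{ass} hold. Theorem \ref{thm:intro} applies in each of the following cases.
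\begin{enumerate}
\item[1)] $F$ satisfies \eqref{mono} and $\|\sigma\|$ is large.
\item[2)] $F$ satisfies \eqref{diss}, $\D F$ is bounded and $\|\sigma^{-1}\|$ is small.
\item[3)] $d=1$, or more generally $\partial_jF_i\ge0$ for $i\ne j$, and $\sigma$ is any invertible matrix.
\item[4)] $F=-\nabla V$, all critical points of $V$ are non-degenerate, and $\sigma=\eps\sigma_0$ with $\sigma_0$ fixed and $\eps>0$ small.
\end{enumerate}
\end{theorem}

The proof of Theorem \ref{thm:intro} has two main steps. The first is deterministic. We show that coercivity alone allows an additive control to squeeze any compact set into any ball. A rapidly oscillating control replaces $F$ by a convex combination of its translates. If no such combination were contracting, the Hahn--Banach theorem and an integration by parts for compound Poisson laws would contradict coercivity. The second step replaces the independence of past and future, which fails for $H\ne1/2$. We insert the control by a Cameron--Martin shift that changes the increments of the fbm only on $[-T,0]$. This moves the attractor into a locally stable ball at time $0$ and leaves the future of the noise untouched.

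\paragraph{Literature}
For $H=1/2$, Flandoli, Gess and Scheutzow \cite{FGS17a} derive synchronization from three properties: asymptotic stability, swift transitivity and contraction on large sets. We follow the outline of their argument. They verify the last property for drifts that are strictly monotone on some ball of every radius. For gradient drifts without such monotonicity they obtain a singleton point attractor. Proposition \ref{prop:control} shows that contraction on large sets holds for every drift in our class, and we are not aware of an earlier result of this kind. Other abstract criteria are given in \cite{LS25}. The passage from a negative exponent to local stability is classical, see \cite{LJ87,FGS17a,SV17}.

For fbm, the ergodic theory of \eqref{sde} goes back to \cite{Hai05}. The use of finite-energy modifications of the noise as a substitute for the Markov property is related to \cite{HO07}. Steering solutions into a contracting region appears in \cite{PR20} and is suggested in \cite[Section 6]{BG26} for drifts satisfying \eqref{mono}. Negativity of the exponent for large noise was proved in \cite{BG25} under \eqref{mono} and for bounded $\D F$. For $d=1$, weak synchronization without a rate is due to \cite{FGS17b}. Dareiotis, Haress and L\^e \cite{DHL25} prove exponential contraction in moments when the drift is a strictly monotone Lipschitz field plus a perturbation that is small in a H\"older--Besov norm. After mollification and rescaling, their result should also give the contraction behind case 2) for scalar $\sigma$. We therefore claim only a short direct proof for that case. Brownian counterparts of case 4) can be found in \cite{Tea08,FGS17a}.

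\paragraph{Structure of the paper}
Section \ref{sec:prelim} fixes the setting and records the Cameron--Martin formula that we need. Section \ref{sec:attr} treats attractors, invariant measures and local stability. Theorem \ref{thm:intro} is proved in Section \ref{sec:main} and Theorem \ref{thm:intro2} in Section \ref{sec:appl}. Section \ref{sec:outlook} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $B(x,r)$, $\overline B(x,r)$ for open and closed balls. The indicator function of a set $E$ is $\chi_E$, and $a^+=\max\{a,0\}$. The letter $C$ denotes constants that may change from line to line.

\subsection{Fractional Brownian motion}
Let $\Omega$ be the Polish space of continuous paths $\omega:\R\to\R^d$ with $\omega(0)=0$, endowed with locally uniform convergence. Let $\P$ be the law of a two-sided fbm and set $\theta_t\omega=\omega(t+\cdot)-\omega(t)$. The shifts preserve $\P$, and $\theta_t$ is ergodic for each $t\neq0$. Indeed, the increments form a stationary Gaussian process whose covariance tends to zero, so the flow is mixing; see also \cite{GS11}. The set $\Omega_0$ of paths of at most linear growth is shift invariant and has full measure. We write $\cF_s$ for the $\sigma$-algebra generated by $\omega(t)-\omega(r)$, $r,t\le s$.

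Let $\cH$ be the set of $h\in\Omega$ with $\dot h\in C_c^\infty(\R,\R^d)$. Fix $\phi\in C^\infty_c((0,1))$ with $\phi\ge0$, $\int\phi=1$ and $\phi(u)=\phi(1-u)$. For $s\in\R$, $T>0$ and $v\in\R^d$ define $h_{s,T,v}\in\cH$ by
\[
\dot h_{s,T,v}(t)=T^{-1}\phi\big((t-s)/T\big)\,v .
\]

\begin{lemma}\label{lem:CM}
Every $h\in\cH$ belongs to the Cameron--Martin space of $\P$, whose norm we denote by $\|\cdot\|_H$. There is a constant $k_H$ such that
\begin{equation}\label{CMnorm}
\|h_{s,T,v}\|_H\le k_HT^{-H}|v| .
\end{equation}
For $h\in\cH$ there is a positive random variable $\cE(h)$ such that, for all $f\in L^2(\P)$,
\begin{equation}\label{CM}
\E f(\omega+h)=\E\big[f(\omega)\cE(h)\big],\qquad \E\,\cE(h)=1,\qquad \E\,\cE(h)^2=e^{\|h\|_H^2}.
\end{equation}
If $\dot h=0$ on $(-\infty,s]$, then $\cE(h)$ is independent of $\cF_s$.
\end{lemma}

\begin{proof}
Put $e_t(\xi)=(e^{it\xi}-1)/(i\xi)$. The coordinates $\omega_j$ are independent, and their spectral representation reads
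\[
\E[\omega_j(t)\omega_j(s)]=a_H\int_\R e_t(\xi)\overline{e_s(\xi)}\,|\xi|^{1-2H}\,\dd\xi
\]
with $a_H>0$. For $g=\dot h$, Fourier inversion gives $h_j(t)=\frac1{2\pi}\int e_t\,\hat g_j\,\dd\xi$. By the Cauchy--Schwarz inequality, for all real $c_i$ and $t_i$,
\[
\Big|\sum_ic_ih_j(t_i)\Big|^2\le\frac1{4\pi^2a_H}\int_\R|\hat g_j(\xi)|^2|\xi|^{2H-1}\,\dd\xi\;\;\E\Big|\sum_ic_i\omega_j(t_i)\Big|^2 .
\]
The integral is finite because $\hat g$ is a Schwartz function and $2H-1>-1$. Hence $h$ lies in the Cameron--Martin space and $\|h\|_H^2\le(4\pi^2a_H)^{-1}\int|\hat g|^2|\xi|^{2H-1}\dd\xi$. For $h_{s,T,v}$ we have $|\hat g(\xi)|=|\hat\phi(T\xi)||v|$, which gives \eqref{CMnorm}.

Let $W(h)$ be the element of the Gaussian space of $\omega$ with $\E[W(h)\omega(t)]=h(t)$ for all $t$. Then \eqref{CM} is the Cameron--Martin formula \cite[Section 2.4]{Bog98} with $\cE(h)=\exp(W(h)-\frac12\|h\|_H^2)$. If $\dot h=0$ on $(-\infty,s]$, then $W(h)$ is uncorrelated with the increments generating $\cF_s$, hence independent of them.
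\end{proof}

\subsection{SDEs driven by fractional Brownian motion}
The following assumption is in force throughout the paper.

\begin{assumption}\label{ass}
The matrix $\sigma$ is invertible and $F\in C^1(\R^d,\R^d)$. There are $L,c,C_F>0$ and $N\ge1$ such that for all $x,y\in\R^d$
\begin{align}
\langle F(x)-F(y),x-y\rangle&\le L|x-y|^2,\label{F1}\\
\langle F(x),x\rangle&\le C_F-c|x|^2,\label{F2}\\
|F(x)|+\|\D F(x)\|&\le C_F(1+|x|)^N.\label{F3}
\end{align}
\end{assumption}

Note that \eqref{diss} implies \eqref{F1} and \eqref{F2}. By \eqref{F1}, for every $\omega\in\Omega$ the equation
\[
\Phi^t_\omega(x)=x+\int_0^tF(\Phi^s_\omega(x))\,\dd s+\sigma\omega(t),\qquad t\ge0,
\]
has a unique global solution. The map $\Phi^t_\omega$ is injective, of class $C^1$, and depends only on $\omega|_{[0,t]}$. Both $\Phi^t_\omega(x)$ and $\D\Phi^t_\omega(x)$ are continuous in $(t,x,\omega)$, and $\Phi^{t+s}_\omega=\Phi^t_{\theta_s\omega}\circ\Phi^s_\omega$. Set
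\[
a(x):=\max_{|v|=1}\langle\D F(x)v,v\rangle\le L .
\]
The linearized equation gives
\begin{equation}\label{jac}
-\int_0^t\|\D F(\Phi^s_\omega(x))\|\,\dd s\le\log\|\D\Phi^t_\omega(x)\|\le\int_0^ta(\Phi^s_\omega(x))\,\dd s\le Lt ,
\end{equation}
and variation of constants gives, for $h\in\cH$,
\begin{equation}\label{var}
\frac{\dd}{\dd r}\Big|_{r=0}\Phi^t_{\omega+rh}(x)=\int_0^t\D\Phi^{t-u}_{\theta_u\omega}\big(\Phi^u_\omega(x)\big)\,\sigma\dot h(u)\,\dd u .
\end{equation}

\begin{definition}
An \emph{invariant measure} is a probability measure $\mu$ on $\R^d\times\Omega$ with second marginal $\P$ that is preserved by the maps $\Theta_t(x,\omega)=(\Phi^t_\omega(x),\theta_t\omega)$, $t\ge0$. We denote its first marginal by $\pi_\mu$. Its \emph{top Lyapunov exponent} is
\[
\lambda(\mu):=\lim_{t\to\infty}\frac1t\int\log\|\D\Phi^t_\omega(x)\|\,\dd\mu=\inf_{t>0}\frac1t\int\log\|\D\Phi^t_\omega(x)\|\,\dd\mu .
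\]
\end{definition}

The limit exists and equals the infimum by subadditivity. For ergodic $\mu$ it is the top exponent of the multiplicative ergodic theorem \cite{Arn98}. We do not require $\mu$ to be ergodic or adapted. From \eqref{jac},
\begin{equation}\label{lambda-a}
\lambda(\mu)\le\int a\,\dd\pi_\mu .
\end{equation}

\section{Random attractors and invariant measures}\label{sec:attr}

\subsection{Random attractors}
The construction in this subsection is standard \cite{CF94}. We give the details because our assumption on the drift is weaker than \eqref{diss}.

\begin{lemma}\label{lem:ball}
There are $\kappa>0$ and closed balls $\cD(\omega)=\overline B(Z(\omega),\rho(\omega))$, $\omega\in\Omega_0$, with $\cF_0$-measurable $Z$ and $\rho\ge1$, such that the following holds for $t\ge0$ and $m:=|Z|+\rho$.
\begin{enumerate}
\item[1)] $\Phi^t_\omega(\cD(\omega))\subseteq\cD(\theta_t\omega)$.
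\item[2)] $\Phi^t_\omega(x)\in\cD(\theta_t\omega)$ whenever $|x-Z(\omega)|^2\le e^{\kappa t}$.
\item[3)] $|\Phi^t_\omega(0)|\le m(\theta_t\omega)+m(\omega)$.
\item[4)] The function $s\mapsto m(\theta_s\omega)$, $s\in\R$, grows at most polynomially. All moments of $m$ are finite, and they are bounded uniformly over $\|\sigma\|\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\eta\in(0,\frac12]$ with $8\eta(L+1)\le c$. For $y,z\in\R^d$ and $w=y+z$ we have $y=(1-\eta)w+\eta(w-z/\eta)$. We apply \eqref{F2} to the first part and \eqref{F1}, at the points $w$ and $z/\eta$, to the second. This yields
\begin{align*}
\langle F(w),y\rangle&\le C_F-\tfrac c2|w|^2+\eta(L+1)|w-z/\eta|^2+\eta|F(z/\eta)|^2\\
&\le-\tfrac c4|w|^2+C(1+|z|)^{2N}.
\end{align*}
Since $|w|^2\ge\frac12|y|^2-|z|^2$, there is $C_0$, depending only on $F$, such that with $\kappa=c/8$
\begin{equation}\label{coerc}
2\langle F(y+z)+z,y\rangle\le-\kappa|y|^2+C_0(1+|z|)^{2N}.
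\end{equation}
Define
\[
Z(\omega)=-\sigma\int_{-\infty}^0e^s\omega(s)\,\dd s,\qquad q(\omega)=C_0\int_{-\infty}^0e^{\kappa s}(1+|Z(\theta_s\omega)|)^{2N}\dd s,
\]
and $\rho=\sqrt{1+q}$. Property 4) follows from the linear growth of $\omega$ and the fact that $Z$ is Gaussian.

Write $Z_t=Z(\theta_t\omega)$ and $q_t=q(\theta_t\omega)$. Then $\frac{\dd}{\dd t}(Z_t-\sigma\omega(t))=-Z_t$ and $\dot q_t=-\kappa q_t+C_0(1+|Z_t|)^{2N}$. The path $y_t=\Phi^t_\omega(x)-Z_t$ solves $\dot y_t=F(y_t+Z_t)+Z_t$. Hence \eqref{coerc} gives
\[
|y_t|^2-q_t\le e^{-\kappa t}(|y_0|^2-q_0),
\]
from which 1), 2) and 3) follow.
\end{proof}

For $\omega\in\Omega_0$ set
\[
\cD_t(\omega):=\Phi^t_{\theta_{-t}\omega}\big(\cD(\theta_{-t}\omega)\big),\qquad\cA(\omega):=\bigcap_{t\ge0}\cD_t(\omega).
\]
The compact sets $\cD_t(\omega)$ decrease in $t$ and satisfy $\Phi^s_\omega(\cD_t(\omega))=\cD_{t+s}(\theta_s\omega)$. So $\cA$ is a non-empty $\cF_0$-measurable random compact set with $\Phi^s_\omega(\cA(\omega))=\cA(\theta_s\omega)$. If $K$ is bounded, then 2) and 4) give $\Phi^{\sqrt t}_{\theta_{-t}\omega}(K)\subseteq\cD(\theta_{\sqrt t-t}\omega)$ for large $t$, and therefore
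\begin{equation}\label{pull}
\Phi^t_{\theta_{-t}\omega}(K)\subseteq\cD_{t-\sqrt t}(\omega)\qquad\text{for all large }t .
\end{equation}
Thus $\cA$ attracts bounded sets in the pullback sense, that is, it is the \emph{pullback attractor}.

\subsection{Invariant measures}

\begin{lemma}\label{lem:meas}
Every invariant measure is concentrated on $\{(x,\omega):x\in\cA(\omega)\}$. There is an invariant measure $\mu_0$ such that, for all bounded continuous $f$ and all open $O\subseteq\R^d\times\Omega$,
\begin{equation}\label{KB}
\int f\,\dd\mu_0\le\sup_{s\ge0}\E f(\Theta_s(0,\omega)),\qquad\mu_0(O)\le\sup_{s\ge0}\P(\Theta_s(0,\omega)\in O).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu$ be invariant. Then $\mu\{x\in\cD(\omega)\}=\mu\{\Phi^t_\omega(x)\in\cD(\theta_t\omega)\}$, which tends to $1$ by Lemma \ref{lem:ball}, 2). Consequently $\mu\{x\in\cD_t(\omega)\}=\mu\{\Phi^t_\omega(x)\in\Phi^t_\omega(\cD(\omega))\}=1$ for every $t$.

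The averages over $s\in[0,t]$ of the laws of $\Theta_s(0,\omega)$ have second marginal $\P$, and they are tight by Lemma \ref{lem:ball}, 3) and 4). Since the maps $\Theta_s$ are continuous, any weak limit point $\mu_0$ as $t\to\infty$ is invariant. It satisfies \eqref{KB} by the portmanteau theorem.
\end{proof}

Next we compare $\lambda(\mu)$ with the growth of the Lipschitz constant of the flow on the whole absorbing ball. Put
\[
\ell_t(\omega):=\max_{x\in\cD(\omega)}\log\|\D\Phi^t_\omega(x)\|\le Lt .
\]
The following lemma is a simple instance of the semi-uniform subadditive ergodic theorem, cf.\ \cite{Cao06}.

\begin{lemma}\label{lem:Lambda}
There is $\Lambda\in\R$ such that, almost surely,
\[
\lim_{t\to\infty}\frac{\ell_t(\omega)}t=\lim_{t\to\infty}\frac{\ell_t(\theta_{-t}\omega)}t=\lim_{t\to\infty}\frac{\E\ell_t}t=\Lambda .
\]
Every invariant measure satisfies $\lambda(\mu)\le\Lambda$. If $\cA(\omega)=\{b(\omega)\}$ almost surely, then $\mu=\delta_{b(\omega)}(\dd x)\P(\dd\omega)$ is the only invariant measure and $\lambda(\mu)=\Lambda$.
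\end{lemma}

\begin{proof}
The chain rule and Lemma \ref{lem:ball}, 1) give $\ell_{t+s}(\omega)\le\ell_s(\omega)+\ell_t(\theta_s\omega)$. By \eqref{jac} and \eqref{F3}, $\E\ell_t\ge-Ct$. Kingman's theorem for $\theta_1$ and for $\theta_{-1}$ gives the limits along the integers. They extend to real $t$ by subadditivity and $\ell_t\le Lt$. The inequality $\lambda(\mu)\le\Lambda$ and the uniqueness statement follow from Lemma \ref{lem:meas}.

Let $\cA=\{b\}$ and fix $T\in\N$. The functions
\[
g_k(\omega):=\max_{x\in\cD_k(\omega)}\log\|\D\Phi^T_\omega(x)\|\le LT
\]
decrease to $\log\|\D\Phi^T_\omega(b(\omega))\|$ as $k\to\infty$. Since $\Phi^s_\omega(\cD(\omega))\subseteq\cD_k(\theta_s\omega)$ for $s\ge k$, we have
\[
\ell_{k+nT}(\omega)\le Lk+\sum_{j=0}^{n-1}g_k(\theta_{k+jT}\omega).
\]
Taking expectations and letting $n\to\infty$ gives $\Lambda T\le\E g_k$. Letting $k\to\infty$ and then $T\to\infty$, we obtain $\Lambda\le\lambda(\mu)$.
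\end{proof}

\begin{lemma}\label{lem:local}
If $\lambda(\mu)<0$ for an invariant measure $\mu$, then there are a deterministic open ball $U$ and $T>0$ such that
\[
\P\Big(\lim_{n\to\infty}\diam\Phi^{nT}_\omega(U)=0\Big)>0 .
\]
\end{lemma}

\begin{proof}
Choose $T$ with $\int\log\|\D\Phi^T_\omega(x)\|\,\dd\mu<0$. As $\delta\downarrow0$, the functions
\[
g_\delta(x,\omega):=\max_{|y-x|\le\delta}\log\|\D\Phi^T_\omega(y)\|\le LT
\]
decrease to $\log\|\D\Phi^T_\omega(x)\|$. So we can fix $\delta>0$ with $\int g_\delta\,\dd\mu<0$. By Birkhoff's theorem, $S_n:=\sum_{j<n}g_\delta\circ\Theta_{jT}$ tends to $-\infty$ on a set of positive $\mu$-measure.

For $(x,\omega)$ in this set, $M:=\sup_{n\ge0}S_n$ is finite. If $|y-x|\le\delta e^{-M}$, induction and the mean value theorem give
\[
|\Phi^{nT}_\omega(y)-\Phi^{nT}_\omega(x)|\le e^{S_n}|y-x|\le\delta\qquad\text{for all }n .
\]
The ball $B(x,\delta e^{-M})$ contains a ball with rational center and radius. There are only countably many of these, so one of them has the required property.
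\end{proof}

\section{Synchronization by noise}\label{sec:main}

We first show that every compact set can be contracted by a suitable noise path. We then deduce that local stability makes the attractor a singleton, and finally we identify the rate.

\subsection{Contraction of large sets}

\begin{lemma}\label{lem:avg}
Let $S\subset\R^d\setminus\{0\}$ be compact and non-empty. There are points $z_1,\dots,z_k\in\R^d$ and weights $p_1,\dots,p_k>0$ with $\sum_ip_i=1$ such that
\[
\sum_{i=1}^kp_i\,\langle F(z_i+u)-F(z_i),u\rangle<0\qquad\text{for all }u\in S .
\]
\end{lemma}

\begin{proof}
For $z\in\R^d$ define $g_z\in C(S)$ by $g_z(u)=\langle F(z+u)-F(z),u\rangle$. Suppose that the claim fails. Then the convex hull of $\{g_z:z\in\R^d\}$ is disjoint from the open convex cone of strictly negative functions in $C(S)$. By the Hahn--Banach theorem, some non-zero continuous linear functional is non-positive on this cone and non-negative on every $g_z$. By the Riesz representation theorem, a positive multiple of it is a probability measure $\nu$ on $S$. Thus
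\begin{equation}\label{dual}
\int_S\langle F(z+u)-F(z),u\rangle\,\nu(\dd u)\ge0\qquad\text{for all }z\in\R^d .
\end{equation}

On an auxiliary probability space, let $u_1,u_2,\dots$ be independent with law $\nu$, and let $n_t$ be an independent Poisson variable with mean $t>0$. Put
\[
\bar u=\int_S u\,\nu(\dd u),\qquad\xi=\sum_{i=1}^{n_t}u_i-t\bar u .
\]
Then $\xi$ has all moments and $\E|\xi|^2=t\int|u|^2\nu(\dd u)$. All expectations below are finite by \eqref{F3}. By exchangeability,
\begin{align*}
\E\Big\langle F(\xi),\sum_{i=1}^{n_t}u_i\Big\rangle&=\sum_{n\ge1}e^{-t}\frac{t^n}{n!}\,n\,\E\big\langle F(u_1+\dots+u_n-t\bar u),u_n\big\rangle\\
&=t\int_S\E\langle F(\xi+u),u\rangle\,\nu(\dd u),
\end{align*}
which is a case of Mecke's formula \cite[Chapter 4]{LP17}. Subtracting $t\,\E\langle F(\xi),\bar u\rangle$ and using \eqref{dual} with $z=\xi$, we find
\[
\E\langle F(\xi),\xi\rangle=t\,\E\int_S\langle F(\xi+u)-F(\xi),u\rangle\,\nu(\dd u)\ge0 .
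\]
On the other hand, \eqref{F2} gives $\E\langle F(\xi),\xi\rangle\le C_F-ct\int|u|^2\nu(\dd u)$. Since $0\notin S$, the right-hand side is negative for large $t$. This is a contradiction.
\end{proof}

Let $C_0[0,T]$ be the space of continuous paths $w:[0,T]\to\R^d$ with $w(0)=0$, with the supremum norm. We realize the convex combination above by fast switching, as is usual for relaxed controls \cite{War72}.

\begin{proposition}\label{prop:control}
Let $K\subset\R^d$ be compact and let $U\subseteq\R^d$ be open and non-empty. There is $T>0$ such that
\[
\mathcal O:=\{w\in C_0[0,T]:\Phi^T_w(K)\subseteq U\}
\]
is non-empty and open.
\end{proposition}

\begin{proof}
Openness follows from the continuity of $\Phi$ and the compactness of $K$. Choose $y\in\R^d$ and $0<\eta<r$ with $K\subseteq\overline B(0,r)$ and $B(y,2\eta)\subseteq U$. Apply Lemma \ref{lem:avg} to $S=\{\eta\le|u|\le r\}$ and set
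\[
G(u):=\sum_ip_i\big(F(z_i+u)-F(z_i)\big).
\]
By compactness, $\langle G(u),u\rangle\le-\gamma$ on $S$ for some $\gamma>0$. Put $T=r^2/(2\gamma)$. A solution of $\dot u=G(u)$ can leave neither $\overline B(0,r)$ nor $\overline B(0,\eta)$, and $\frac{\dd}{\dd t}|u|^2\le-2\gamma$ while it is in $S$. Hence
\begin{equation}\label{avgflow}
|u_0|\le r\quad\Longrightarrow\quad|u_T|\le\eta .
\end{equation}

Divide $[0,T]$ into $n$ equal intervals, and divide each of them into $k$ pieces with lengths proportional to $p_1,\dots,p_k$. Consider the step function equal to $z_i$ on the $i$-th pieces. Modify it on a set of measure at most $1/n$ to obtain a continuous path $\zeta^n$ with $\zeta^n_0=0$, $\zeta^n_T=y$ and values in the convex hull of $0,y,z_1,\dots,z_k$. For every continuous function $\psi$ on $[0,T]\times\R^d$ and every $t\le T$,
\begin{equation}\label{chatter}
\lim_{n\to\infty}\int_0^t\psi(s,\zeta^n_s)\,\dd s=\int_0^t\sum_ip_i\psi(s,z_i)\,\dd s .
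\end{equation}
Define $w^n\in C_0[0,T]$ by $\sigma w^n(t)=\zeta^n_t-\int_0^tF(\zeta^n_s)\,\dd s$. Then $\Phi^t_{w^n}(0)=\zeta^n_t$, and $u^n_t(x):=\Phi^t_{w^n}(x)-\zeta^n_t$ satisfies
\[
u^n_t(x)=x+\int_0^t\big(F(\zeta^n_s+u^n_s(x))-F(\zeta^n_s)\big)\,\dd s .
\]

Suppose that no $w^n$ belongs to $\mathcal O$. Then there are $x_n\in K$ with $|u^n_T(x_n)|\ge2\eta$. By \eqref{F1} the paths $u^n(x_n)$ are bounded by $re^{LT}$, so they are uniformly Lipschitz in time. A subsequence converges uniformly to a path $u$. By \eqref{chatter} with $\psi(s,z)=F(z+u_s)-F(z)$, this path solves $\dot u=G(u)$. It satisfies $|u_0|\le r$ and $|u_T|\ge2\eta$, which contradicts \eqref{avgflow}.
\end{proof}

\subsection{Collapse of the attractor}

Condition 1) below is the asymptotic stability of \cite{FGS17a}.

\begin{proposition}\label{prop:collapse}
The following statements are equivalent.
\begin{enumerate}
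\item[1)] There are a deterministic open ball $U$ and deterministic times $t_n\to\infty$ such that $E:=\{\omega:\lim_n\diam\Phi^{t_n}_\omega(U)=0\}$ has positive probability.
\item[2)] $\cA(\omega)$ is a singleton almost surely.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume 2) and let $U$ be any ball. The variable $\diam\Phi^t_\omega(U)$ has the same law as $\diam\Phi^t_{\theta_{-t}\omega}(U)$, which tends to zero by \eqref{pull}. So it tends to zero almost surely along a subsequence, and 1) holds.

Assume 1). Choose a closed ball $K$ so large that $\P(\cD(\omega)\not\subseteq K)<\P(E)$. Let $T$ and $\mathcal O$ be given by Proposition \ref{prop:control} for $K$ and $U$. Since $\theta_{-T}$ preserves $\P$, the event
\[
G:=E\cap\{\omega\in\Omega_0:\cD(\theta_{-T}\omega)\subseteq K\}
\]
has positive probability.

Primitives of functions in $C_c^\infty((0,T),\R^d)$ are dense in $C_0[0,T]$. Hence there are $h_j\in\cH$, $j\in\N$, with $\dot h_j$ supported in $(-T,0)$, such that the restrictions of $\theta_{-T}h_j$ to $[0,T]$ are dense in $C_0[0,T]$. As $\mathcal O$ is open and non-empty, $G$ is the union of the events
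\[
G_j:=\big\{\omega\in G:\theta_{-T}(\omega+h_j)|_{[0,T]}\in\mathcal O\big\}.
\]
Fix $j$ with $\P(G_j)>0$. Let $\omega\in G_j$ and $\omega'=\omega+h_j$. The paths $\omega$ and $\omega'$ agree on $[0,\infty)$, so $\omega'\in E$. They have the same increments on $(-\infty,-T]$, so $\cD(\theta_{-T}\omega')=\cD(\theta_{-T}\omega)\subseteq K$. By the definition of $\mathcal O$, it follows that $\cD_T(\omega')\subseteq U$. We have shown that
\[
\P(\omega+h_j\in E')\ge\P(G_j)>0,\qquad\text{where }E':=E\cap\{\omega\in\Omega_0:\cD_T(\omega)\subseteq U\}.
\]
By \eqref{CM}, $\P(E')>0$.

On $E'$ we have $\cA(\omega)\subseteq U$, and therefore $\diam\cA(\theta_{t_n}\omega)\le\diam\Phi^{t_n}_\omega(U)\to0$. By stationarity and Fatou's lemma, for every $\eta>0$,
\[
\P(\diam\cA<\eta)=\liminf_{n\to\infty}\P\big(\diam\cA(\theta_{t_n}\omega)<\eta\big)\ge\P(E').
\]
Thus $\P(\diam\cA=0)>0$. This event is shift invariant because $\Phi^t_\omega$ maps $\cA(\omega)$ bijectively onto $\cA(\theta_t\omega)$. By ergodicity it has probability one.
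\end{proof}

\subsection{Exponential synchronization}

\begin{theorem}\label{thm:main}
Let $H\in(0,1)$, let Assumption \ref{ass} hold, and suppose that $\lambda:=\lambda(\mu)<0$ for some invariant measure $\mu$. Then there is an $\cF_0$-measurable random point $b$ with the following properties.
\begin{enumerate}
\item[1)] Almost surely, $\cA(\omega)=\{b(\omega)\}$ and $\Phi^t_\omega(b(\omega))=b(\theta_t\omega)$ for all $t\ge0$.
\item[2)] $\mu=\delta_{b(\omega)}(\dd x)\P(\dd\omega)$, and there is no other invariant measure.
\item[3)] Almost surely, for all bounded sets $K\subset\R^d$,
\begin{align}
\limsup_{t\to\infty}\frac1t\log\sup_{x\in K}\big|\Phi^t_\omega(x)-b(\theta_t\omega)\big|&\le\lambda,\label{fwd}\\
\limsup_{t\to\infty}\frac1t\log\sup_{x\in K}\big|\Phi^t_{\theta_{-t}\omega}(x)-b(\omega)\big|&\le\lambda.\label{bwd}
\end{align}
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{lem:local} and Proposition \ref{prop:collapse} give 1). Lemma \ref{lem:Lambda} gives 2) and $\Lambda=\lambda$. Since $\cD(\omega)$ is convex,
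\begin{equation}\label{diamD}
\diam\Phi^t_\omega(\cD(\omega))\le2\rho(\omega)e^{\ell_t(\omega)}.
\end{equation}
By Lemma \ref{lem:ball}, 2) there is $s\in\N$ with $\Phi^s_\omega(K)\subseteq\cD(\theta_s\omega)$, and this ball also contains $b(\theta_s\omega)$. So \eqref{fwd} follows from \eqref{diamD} and Lemma \ref{lem:Lambda}, both applied at $\theta_s\omega$.

By \eqref{pull} and \eqref{diamD}, for large $t$ the supremum in \eqref{bwd} is at most
\[
\diam\cD_\tau(\omega)\le2\rho(\theta_{-\tau}\omega)e^{\ell_\tau(\theta_{-\tau}\omega)},\qquad\tau=t-\sqrt t .
\]
As $\rho(\theta_{-\tau}\omega)$ grows at most polynomially, Lemma \ref{lem:Lambda} gives \eqref{bwd}.
\end{proof}

\begin{remark}\label{rem:compare}
In \cite{BG26} the noise is a pair $(\omega^-,\omega^+)$ of Wiener paths. The map sending this pair to the associated two-sided fbm commutes with the shifts. It therefore carries the invariant measure used there to an invariant measure $\mu$ in our sense, with the same exponent and with $\pi_\mu=\pi$. Under \eqref{diss} and \eqref{mono} we have $a\le C_3$ everywhere and $a\le-C_4$ outside $\overline B(0,R)$. So \eqref{lambda-a} and \eqref{mass} yield
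\[
\lambda(\mu)\le-C_4+(C_3+C_4)\,\pi(\overline B(0,R))<0 .
\]
Since $b$ depends only on the past of the noise, part 2) of Theorem \ref{thm:main} gives the weak synchronization of \cite{BG26}. Parts 1) and 3) show that the support of the fibers is an attractor, as conjectured in \cite[Remark 4.8]{BG26}, whenever the exponent is negative.
\end{remark}

We now show that both the hypothesis and the rate in Theorem \ref{thm:main} are sharp.

\begin{theorem}\label{thm:sharp}
Let Assumption \ref{ass} hold, and suppose that for some $\alpha\in(0,1]$
\begin{equation}\label{holder}
\|\D F(x)-\D F(y)\|\le C_F(1+|x|+|y|)^N|x-y|^\alpha,\qquad x,y\in\R^d .
\end{equation}
Then almost surely, for every bounded set $K\supseteq\cD(\omega)$,
\begin{equation}\label{exact}
\lim_{t\to\infty}\frac1t\log\diam\Phi^t_\omega(K)=\min\{\Lambda,0\}.
\end{equation}
In particular, the images of all bounded sets shrink exponentially fast almost surely if and only if some invariant measure has a negative top Lyapunov exponent. In that case \eqref{fwd} is an equality for all sufficiently large balls $K$.
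\end{theorem}

\begin{proof}
For some $s\in\N$ we have $\Phi^s_\omega(K)\subseteq\cD(\theta_s\omega)$. Hence, for $t\ge s$,
\[
\diam\Phi^t_\omega(K)\le2\min\big\{\rho(\theta_t\omega),\;\rho(\theta_s\omega)e^{\ell_{t-s}(\theta_s\omega)}\big\},
\]
which gives the upper bound in \eqref{exact}.

For the lower bound fix $\eps>0$. We claim that almost surely, for all large $t$ and all $r\in[0,t]$,
\begin{equation}\label{unif}
\ell_r(\omega)\le\Lambda r+\eps t,\qquad\ell_{t-r}(\theta_r\omega)\le\Lambda(t-r)+\eps t .
\end{equation}
The first bound follows from $\ell_r/r\to\Lambda$ and $\ell_r\le Lr$. For the second, choose $T\in\N$ with $\E\ell_T\le(\Lambda+\eps/2)T$ and set $S_n=\sum_{j<n}\ell_T(\theta_{jT}\omega)$. Birkhoff's theorem gives $\max_{k\le n}|S_k-k\,\E\ell_T|=o(n)$. Let $i=\lceil r/T\rceil$ and $k=\lfloor t/T\rfloor$. If $i>k$, then $t-r<T$ and the bound is clear. Otherwise, by subadditivity,
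\[
\ell_{t-r}(\theta_r\omega)\le2LT+S_k-S_i\le(\Lambda+\eps/2)(t-r)+o(t)
\]
uniformly in $r$. This proves \eqref{unif}.

For $x,y\in\cD(\omega)$, Duhamel's formula expresses $\D\Phi^t_\omega(x)-\D\Phi^t_\omega(y)$ as
\[
\int_0^t\D\Phi^{t-r}_{\theta_r\omega}(\Phi^r_\omega(x))\,\big[\D F(\Phi^r_\omega(x))-\D F(\Phi^r_\omega(y))\big]\,\D\Phi^r_\omega(y)\,\dd r .
\]
For large $t$, the $\alpha$-H\"older constant of $\D F$ on $\cD(\theta_r\omega)$, $r\le t$, is at most $e^{\eps t}$ by Lemma \ref{lem:ball}, 4). Also $|\Phi^r_\omega(x)-\Phi^r_\omega(y)|\le e^{\ell_r(\omega)}|x-y|$. Together with \eqref{unif}, this gives for large $t$
\begin{equation}\label{holderflow}
\|\D\Phi^t_\omega(x)-\D\Phi^t_\omega(y)\|\le e^{(\Lambda+\alpha\Lambda^++5\eps)t}|x-y|^\alpha .
\end{equation}

Choose $x\in\cD(\omega)$ and a unit vector $v$ with $|\D\Phi^t_\omega(x)v|=e^{\ell_t(\omega)}\ge e^{(\Lambda-\eps)t}$. Put $\delta=e^{-(\Lambda^++7\eps/\alpha)t}$. Since $\cD(\omega)$ is a ball of radius at least $1$, there is $x'$ with $|x'-x|\le\delta$ and $\overline B(x',\delta)\subseteq\cD(\omega)$. On $\overline B(x',\delta)$, the derivative $\D\Phi^t_\omega$ differs from $\D\Phi^t_\omega(x)$ by at most $2e^{(\Lambda-2\eps)t}$, by \eqref{holderflow}. Therefore, for large $t$,
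\[
|\Phi^t_\omega(x'+\delta v)-\Phi^t_\omega(x')|\ge\tfrac12\,\delta\,e^{(\Lambda-\eps)t}.
\]
Since $\Lambda-\Lambda^+=\min\{\Lambda,0\}$, letting $\eps\to0$ along a sequence proves \eqref{exact}.

If the images of all bounded sets shrink exponentially fast, then $\Lambda<0$ by \eqref{exact}, and $\lambda(\mu_0)\le\Lambda<0$. The converse is Theorem \ref{thm:main}. In that case $\Lambda=\lambda$, and the supremum in \eqref{fwd} is at least $\frac12\diam\Phi^t_\omega(K)$.
\end{proof}

\section{Applications}\label{sec:appl}

We now prove that the measure $\mu_0$ of Lemma \ref{lem:meas} has a negative exponent in the four cases of Theorem \ref{thm:intro2}. In each case Theorem \ref{thm:main} then applies, and $\mu_0$ is the only invariant measure. We write
\[
\pi=\pi_{\mu_0},\qquad X_t=\Phi^t_\omega(0),\qquad J_{s,t}=\D\Phi^{t-s}_{\theta_s\omega}(X_s)\quad(0\le s\le t).
\]
When working under $\mu_0$ we write $Y_t=\Phi^t_\omega(x)$. This is a stationary process with one-time marginal $\pi$.

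\subsection{Large noise}

The first result needs no bound on $\D F$ beyond \eqref{F3} and no bound on the condition number of $\sigma$. Its hypothesis follows from \eqref{mono}.

\begin{proposition}\label{prop:large1}
Suppose that $a(x)\le-a_0<0$ for $|x|>R$. For every $\eps>0$ there is $\kappa_0$ such that $\|\sigma\|\ge\kappa_0$ implies $\lambda(\mu_0)\le-a_0+\eps$.
\end{proposition}

\begin{proof}
By \eqref{lambda-a}, it suffices to show that $\pi(\overline B(0,R))\to0$ as $\|\sigma\|\to\infty$. Fix $n\in\N$. For $\beta>0$ put $\delta=(\beta/\|\sigma\|)^{1/H}$. By self-similarity, the process $t\mapsto\sigma\omega(\delta t)$ has the law of $t\mapsto\beta\|\sigma\|^{-1}\sigma\omega(t)$. The component of the latter along a suitable unit vector is $\beta$ times a standard scalar fbm. We can therefore choose first $\beta$ and then $M$, both independent of $\sigma$, so that with probability at least $1-1/n$
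\begin{equation}\label{good}
\min_{0\le i<j\le n}|\sigma(\omega(j\delta)-\omega(i\delta))|>2R+1,\qquad\max_{s,t\in[0,n\delta]}|\sigma(\omega(t)-\omega(s))|\le M .
\end{equation}
Let $\|\sigma\|$ be so large that $n\delta\max_{|x|\le R+M+1}|F(x)|<1$.

Suppose that \eqref{good} holds and that $|Y_{i\delta}|\le R$. Then $Y$ cannot reach the boundary of $B(0,R+M+1)$ during $[i\delta,n\delta]$, and the drift contributes less than $1$ to its increments on this interval. Thus $|Y_{j\delta}-Y_{i\delta}|>2R$, and so $|Y_{j\delta}|>R$, for $i<j\le n$. Hence on the event \eqref{good} at most one of the points $Y_0,Y_\delta,\dots,Y_{n\delta}$ lies in $\overline B(0,R)$. Taking expectations gives $(n+1)\pi(\overline B(0,R))\le1+(n+1)/n$, so that $\pi(\overline B(0,R))\le2/n$.
\end{proof}

The second result allows expanding regions arbitrarily far from the origin.

\begin{proposition}\label{prop:large2}
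Suppose that \eqref{diss} holds and that $\|\D F\|\le M$ on $\R^d$. For every $\gamma\in(0,C_2)$ there is $\kappa_0>0$ such that $\|\sigma^{-1}\|\le\kappa_0$ implies $\lambda(\mu_0)\le-\gamma$.
\end{proposition}

\begin{proof}
Fix $\eps>0$ with $C_2-3\eps>\gamma$. Choose $\beta$ large and $\delta$ small so that $\eta:=e^{M\delta}-1$ satisfies $\eta\le1$, $3M\eta\le\eps$, $C_2-3\eps\ge\gamma(1+\eta)^2$ and
\[
C_1\beta^{-2}-C_2(1-\eta)^2+3M\eta\le-C_2+\eps .
\]
Note that $\|\D\Phi^t_\omega(x)-I\|\le\eta$ for $t\le\delta$.

\emph{Step 1.} Let $t\ge\delta$ and $|v|=1$. Put $h=h_{t-\delta,\delta,\sigma^{-1}v}$ and $x_r=\Phi^t_{\omega+rh}(0)$. By \eqref{var}, $|\partial_rx_r-v|\le\eta$. So $\Delta:=x_\beta-x_0$ satisfies $|\Delta/\beta-v|\le\eta$. Using \eqref{diss}, we get for every $\omega$
\begin{align*}
\frac1\beta\int_0^\beta\langle\D F(x_r)v,v\rangle\,\dd r&\le\frac1\beta\langle F(x_\beta)-F(x_0),v\rangle+M\eta\\
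&\le\frac1{\beta^2}\langle F(x_\beta)-F(x_0),\Delta\rangle+3M\eta\le-C_2+\eps .
\end{align*}
An event $G\in\cF_{t-\delta}$ is invariant under translation by $rh$ and independent of $\cE(rh)$. By Lemma \ref{lem:CM}, for $0\le r\le\beta$,
\[
\big|\E[\chi_G\langle(\D F(x_r)-\D F(X_t))v,v\rangle]\big|\le M\,\P(G)\,\E|\cE(rh)-1|\le M\,\P(G)\big(e^{\beta^2\|h\|_H^2}-1\big)^{1/2}.
\]
By \eqref{CMnorm}, the right-hand side is at most $\eps\P(G)$ once $\|\sigma^{-1}\|$ is small, uniformly in $t$ and $v$. We average over $r$ and let $v$ range over a countable dense set of unit vectors. This shows that almost surely
\begin{equation}\label{cond}
\big\langle\E[\D F(X_t)\mid\cF_{t-\delta}]\,v,v\big\rangle\le-(C_2-2\eps)|v|^2\qquad\text{for all }v\in\R^d .
\end{equation}

\emph{Step 2.} Let $s\ge0$, let $e$ be a unit vector, and put $v_t=J_{s,t}e$. For $t\ge s+\delta$, the vector $v_{t-\delta}$ is $\cF_{t-\delta}$-measurable and $|v_t-v_{t-\delta}|\le\eta|v_{t-\delta}|$. Hence \eqref{cond} gives
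\[
\frac{\dd}{\dd t}\E|v_t|^2=2\,\E\langle\D F(X_t)v_t,v_t\rangle\le-2(C_2-2\eps-3M\eta)\,\E|v_{t-\delta}|^2\le-2\gamma\,\E|v_t|^2 .
\]
Summing over a basis, we obtain $\E\|J_{s,s+T}\|^2\le Ce^{-2\gamma T}$ with $C$ independent of $s$ and $T$. By \eqref{KB}, $\int\|\D\Phi^T_\omega(x)\|^2\,\dd\mu_0\le Ce^{-2\gamma T}$. Jensen's inequality gives $\lambda(\mu_0)\le-\gamma$.
\end{proof}

\subsection{Cooperative systems and dimension one}

For $d=1$ the hypothesis of the next proposition is void. It therefore confirms the expectation in \cite[Section 6]{BG26} that the exponent is always negative in dimension one. Let $\one=(1,\dots,1)\in\R^d$.

\begin{proposition}\label{prop:coop}
Suppose that $\partial_jF_i\ge0$ for all $i\ne j$. Then for every invertible $\sigma$ and every $H\in(0,1)$,
\[
\lambda(\mu_0)\le-2\big(e\,k_HM\,|\sigma^{-1}\one|\big)^{-1/H}<0,\qquad M:=\sup_{t\ge0}\big(\E\langle\one,X_t\rangle^2\big)^{1/2}.
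\]
\end{proposition}

\begin{proof}
We have $M<\infty$ by Lemma \ref{lem:ball}. The off-diagonal entries of $\D F$ are non-negative, so all entries of $J_{r,t}$ are non-negative. Thus $\|J_{r,t}\|\le\langle\one,J_{r,t}\one\rangle$.

Let $s\ge0$, $T>0$, $h=h_{s,T,\sigma^{-1}\one}$ and $f=\langle\one,X_{s+T}\rangle$. By \eqref{CM},
\[
|\E f(\omega+rh)-\E f(\omega)|\le M\big(e^{r^2\|h\|_H^2}-1\big)^{1/2}.
\]
We divide by $r$ and let $r\downarrow0$. By \eqref{var} and \eqref{jac} the difference quotients are bounded by $de^{LT}$, so dominated convergence applies. With \eqref{CMnorm} we obtain
\[
\int_0^1\phi(u)\,\E\|J_{s+uT,s+T}\|\,\dd u\le\int_0^1\phi(u)\,\E\langle\one,J_{s+uT,s+T}\one\rangle\,\dd u\le k_HM|\sigma^{-1}\one|\,T^{-H}.
\]
Now apply \eqref{KB} to the bounded continuous function
\[
(x,\omega)\mapsto\int_0^1\phi(u)\,\big\|\D\Phi^{(1-u)T}_{\theta_{uT}\omega}(\Phi^{uT}_\omega(x))\big\|\,\dd u .
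\]
By the invariance of $\mu_0$,
\[
\int_0^1\phi(u)\int\|\D\Phi^{(1-u)T}_\omega(x)\|\,\dd\mu_0\,\dd u\le k_HM|\sigma^{-1}\one|\,T^{-H}.
\]
By Jensen's inequality the inner integral is at least $e^{\lambda(\mu_0)(1-u)T}$. By Jensen's inequality again and the symmetry of $\phi$, the left-hand side is at least $e^{\lambda(\mu_0)T/2}$. The claim follows by choosing $T^H=e\,k_HM|\sigma^{-1}\one|$.
\end{proof}

\subsection{Small noise}

\begin{proposition}\label{prop:small}
Suppose that $F=-\nabla V$ and that all critical points of $V$ are non-degenerate. Let $\sigma=\eps\sigma_0$ with $\sigma_0$ invertible. Then $\limsup_{\eps\downarrow0}\lambda(\mu_0)<0$.
\end{proposition}

\begin{proof}
We assume $\|\sigma\|\le1$. All constants below are independent of $\eps$. By \eqref{F2}, $|F(x)|\to\infty$ as $|x|\to\infty$, so there are finitely many critical points $p$. For each of them let $Q_p$ be the symmetric matrix equal to $+1$ on the positive and to $-1$ on the negative eigenspaces of $\D F(p)$. Then $Q_p\D F(p)$ is positive definite. Choose $r,a_0>0$ so that the balls $U_p=B(p,2r)$ are disjoint and
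\begin{equation}\label{cone}
\langle Q_pu,\D F(x)u\rangle\ge a_0|u|^2\qquad\text{for }x\in U_p,\ u\in\R^d .
\end{equation}
If $p$ is a local minimum of $V$, then $Q_p=-I$ and so $a\le-a_0$ on $U_p$. By \eqref{lambda-a}, it suffices to show that the $\pi$-mass of the balls around the local minima tends to one.

\emph{Step 1. The solution rarely leaves the union of the balls.} We work under $\mu_0$. By Lemmas \ref{lem:ball} and \ref{lem:meas}, the moments of $Y_t$ are bounded uniformly in $\eps$. Let $y_t$ solve $\dot y=F(y)$ with $y_0=Y_0$, and put $\Delta=\max_{t\le1}|Y_t-y_t|$. From \eqref{F1} and Gr\"onwall's inequality applied to $Y_t-\sigma\omega(t)-y_t$,
\[
\Delta\le\max_{t\le1}|\sigma\omega(t)|+e^L\int_0^1|F(Y_t)-F(Y_t-\sigma\omega(t))|\,\dd t .
\]
So \eqref{F3} gives $\|\Delta\|_{L^q(\mu_0)}\le C_q\eps$ for all $q<\infty$. Since $Y_0$ and $Y_1$ have the same law,
\[
\int\!\!\int_0^1|F(y_t)|^2\,\dd t\,\dd\mu_0=\int\big(V(Y_0)-V(y_1)\big)\dd\mu_0=\int\big(V(Y_1)-V(y_1)\big)\dd\mu_0\le C\eps .
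\]
If $\int_0^1|F(y_t)|^2\dd t<c_0$, then the path $y|_{[0,1]}$ has length less than $\sqrt{c_0}$ and passes through a point where $|F|<\sqrt{c_0}$. For a small fixed $c_0$, this forces it to stay in $\bigcup_pB(p,r)$. Markov's inequality now yields
\begin{equation}\label{exit}
\mu_0\Big(Y_t\notin\bigcup_pU_p\text{ for some }t\in[0,1]\Big)\le C\eps .
\end{equation}

\emph{Step 2. The solution does not stay long near an unstable point.} Let $p$ be a critical point that is not a local minimum, and choose a unit vector $v$ with $Q_pv=v$. Fix $\delta\in(0,1]$ with $\exp(\delta\sup_{U_p}\|\D F\|)\le5/4$. For $s\ge0$ and $T\ge1$ put
\[
h=h_{s,\delta,\sigma_0^{-1}v},\qquad E=\{\omega:X_t\in U_p\text{ for all }t\in[s,s+T]\}.
\]
Suppose that $\omega+\beta h$ and $\omega+\beta'h$ both belong to $E$. The difference $u_t$ of the two corresponding trajectories satisfies $u_s=0$ and, on $[s,s+T]$,
\[
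\dot u_t=A_tu_t+\eps(\beta-\beta')\,\delta^{-1}\phi((t-s)/\delta)\,v ,
\]
where $A_t$ is an average of $\D F$ over a segment in $U_p$. By variation of constants, $u_{s+\delta}=\eps(\beta-\beta')(v+w)$ with $|w|\le1/4$. Hence $\langle Q_pu_{s+\delta},u_{s+\delta}\rangle\ge\frac14\eps^2(\beta-\beta')^2$. For $t\ge s+\delta$, \eqref{cone} gives
\[
\frac{\dd}{\dd t}\langle Q_pu_t,u_t\rangle\ge2a_0|u_t|^2\ge2a_0\langle Q_pu_t,u_t\rangle .
\]
As $|u_{s+T}|\le4r$, we conclude that $|\beta-\beta'|\le C\eps^{-1}e^{-a_0T}$. By Fubini's theorem,
\[
\int_0^1\P(\omega+\beta h\in E)\,\dd\beta\le C\eps^{-1}e^{-a_0T}.
\]
On the other hand, \eqref{CM} gives $\P(E)=\E[\chi_E(\omega+\beta h)\,\cE(-\beta h)]$. Thus $\P(E)^2\le e^{\|h\|_H^2}\,\P(\omega+\beta h\in E)$ for $\beta\in[0,1]$, and $\|h\|_H\le C$ by \eqref{CMnorm}. This bounds $\P(E)$ uniformly in $s$. Staying in $U_p$ on $[0,T]$ is an open condition on $(x,\omega)$, so \eqref{KB} gives
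\begin{equation}\label{stay}
\mu_0\big(Y_t\in U_p\text{ for all }t\in[0,T]\big)\le C\eps^{-1/2}e^{-a_0T/2}.
\end{equation}

\emph{Step 3.} A continuous path that starts in $U_p$ and leaves it must leave the union of the disjoint open balls. By \eqref{exit}, \eqref{stay} and stationarity, for $p$ as in Step 2 and $T\in\N$,
\[
\pi(U_p)\le C\eps^{-1/2}e^{-a_0T/2}+CT\eps .
\]
With $T=\lceil\eps^{-1/2}\rceil$ this tends to zero. By \eqref{exit}, the $\pi$-mass outside $\bigcup_pU_p$ also tends to zero, which completes the proof.
\end{proof}

\begin{example}
The following drifts satisfy Assumption \ref{ass} and \eqref{holder}. The conclusions hold for every $H\in(0,1)$.
\begin{enumerate}
\item[1)] The double-well drift $F(x)=x-|x|^2x$ has $a(x)\le1-|x|^2$. It synchronizes exponentially fast in every dimension when $\|\sigma\|$ is large, and for all $\sigma\ne0$ when $d=1$. Its derivative is unbounded, so it is not covered by \cite[Proposition 5.2]{BG26}.
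\item[2)] Let $F_i(x)=x_i-x_i^3+\sum_jK_{ij}(x_j-x_i)$ with $K_{ij}\ge0$. This system of coupled bistable units synchronizes exponentially fast for every invertible $\sigma$.
\item[3)] Let $F(x)=-x-\nabla W(x)$, where $W$ is smooth and $\mathbb Z^d$-periodic and its Hessian has an eigenvalue below $-1$ at some point. Every large ball then contains points with $a(x)>0$. So neither \eqref{mono} nor the monotonicity condition of \cite{FGS17a} holds. Nevertheless, exponential synchronization occurs for large noise by Proposition \ref{prop:large2}. It also occurs for small noise by Proposition \ref{prop:small}, provided that the critical points of $|x|^2/2+W(x)$ are non-degenerate.
\end{enumerate}
\end{example}

\section{Conclusion and Outlook}\label{sec:outlook}

Under Assumption \ref{ass} and \eqref{holder}, exponential synchronization of \eqref{sde} is equivalent to a negative top Lyapunov exponent, and the exponent is the exact rate. The following questions are not settled here.
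\begin{itemize}
\item (Zero exponent) Theorem \ref{thm:sharp} excludes an exponential rate when $\lambda(\mu)=0$. The attractor could still be a singleton. By Proposition \ref{prop:collapse}, this depends only on local asymptotic stability.
\item (Intermediate noise) We do not determine the sign of the exponent for general gradient drifts at intermediate intensities. For the double-well drift with $d\ge2$ and $H\ne1/2$, our results cover only large noise, since the minima of its potential are degenerate.
\item (Degenerate or multiplicative noise) Proposition \ref{prop:control} uses all translations of $\R^d$, and hence the additive structure of the noise and the invertibility of $\sigma$.
\end{itemize}

\begin{thebibliography}{FGS17b}

\bibitem[Arn98]{Arn98} L.~Arnold. \emph{Random Dynamical Systems}. Springer, 1998.

\bibitem[BG25]{BG25} A.~Blessing Neam\c{t}u and M.~Ghani Varzaneh. On the negativity of the top Lyapunov exponent for stochastic differential equations driven by fractional Brownian motion. arXiv:2510.11531, 2025.

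\bibitem[BG26]{BG26} A.~Blessing Neam\c{t}u and M.~Ghani Varzaneh. Synchronization by noise for stochastic differential equations driven by fractional Brownian motion. arXiv:2603.12774, 2026.

\bibitem[Bog98]{Bog98} V.~I.~Bogachev. \emph{Gaussian Measures}. American Mathematical Society, 1998.

\bibitem[Cao06]{Cao06} Y.~Cao. On growth rates of sub-additive functions for semi-flows: determined and random cases. \emph{J. Differential Equations}, 231:1--17, 2006.

\bibitem[CF94]{CF94} H.~Crauel and F.~Flandoli. Attractors for random dynamical systems. \emph{Probab. Theory Related Fields}, 100:365--393, 1994.

\bibitem[DHL25]{DHL25} K.~Dareiotis, E.~M.~Haress and K.~L\^e. Uniform pathwise stability of additive singular SDEs driven by fractional Brownian motion. arXiv:2511.05262, 2025.

\bibitem[FGS17a]{FGS17a} F.~Flandoli, B.~Gess and M.~Scheutzow. Synchronization by noise. \emph{Probab. Theory Related Fields}, 168:511--556, 2017.

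\bibitem[FGS17b]{FGS17b} F.~Flandoli, B.~Gess and M.~Scheutzow. Synchronization by noise for order-preserving random dynamical systems. \emph{Ann. Probab.}, 45:1325--1350, 2017.

\bibitem[GS11]{GS11} M.~J.~Garrido-Atienza and B.~Schmalfu\ss. Ergodicity of the infinite dimensional fractional Brownian motion. \emph{J. Dynam. Differential Equations}, 23:671--681, 2011.

\bibitem[Hai05]{Hai05} M.~Hairer. Ergodicity of stochastic differential equations driven by fractional Brownian motion. \emph{Ann. Probab.}, 33:703--758, 2005.

\bibitem[HO07]{HO07} M.~Hairer and A.~Ohashi. Ergodic theory for SDEs with extrinsic memory. \emph{Ann. Probab.}, 35:1950--1977, 2007.

\bibitem[LJ87]{LJ87} Y.~Le Jan. \'Equilibre statistique pour les produits de diff\'eomorphismes al\'eatoires ind\'ependants. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 23:111--120, 1987.

\bibitem[LP17]{LP17} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

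\bibitem[LS25]{LS25} X.~Liu and X.~Sun. Synchronization by degenerate noise. arXiv:2512.18278, 2025.

\bibitem[PR20]{PR20} F.~Panloup and A.~Richard. Sub-exponential convergence to equilibrium for Gaussian driven stochastic differential equations with semi-contractive drift. \emph{Electron. J. Probab.}, 25, 2020. arXiv:1804.01348.

\bibitem[SV17]{SV17} M.~Scheutzow and I.~Vorkastner. Synchronization, Lyapunov exponents and stable manifolds for random dynamical systems. arXiv:1701.06853, 2017.

\bibitem[Tea08]{Tea08} O.~M.~Tearne. Collapse of attractors for ODEs under small random perturbations. \emph{Probab. Theory Related Fields}, 141:1--18, 2008.

\bibitem[War72]{War72} J.~Warga. \emph{Optimal Control of Differential and Functional Equations}. Academic Press, 1972.

\end{thebibliography}

\end{document}
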